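\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}

\begin{center}
{\Large\bf The indegree in a general preferential attachment\\[2mm]
model via pointwise domination}\\[6mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
Betken, D\"oring and Ortgiese used Stein's method to show that, in a large
class of preferential attachment graphs on $n$ vertices, the indegree of a
uniform vertex is within $O(\log(n)/n)$ of its limit in total variation.
We give an elementary proof by a single induction: if the first vertex is not
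counted, the expected number of vertices of each indegree is at most $n$ times
the limiting probability. The proof gives the stronger bound $1/n$, which is
optimal over the class, and it needs no assumption on the attachment function
beyond the one in the definition of the model.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

In a preferential attachment graph, vertices arrive one at a time and favour
neighbours that are already well connected. Barab\'asi and Albert~\cite{BA}
proposed this rule as an explanation for power-law degrees, and Bollob\'as,
Riordan, Spencer and Tusn\'ady~\cite{BRST} proved that it produces them.
In the version due to Dereich and M\"orters~\cite{DM}, a vertex of indegree $k$
receives an edge from vertex $n+1$ with probability $f(k)/n$. The indegree
$W_n$ of a uniform vertex then converges in law to a random variable $W$ whose
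distribution is explicit in terms of $f$.

The main theorem of Betken, D\"oring and Ortgiese~\cite[Thm.~1.4]{BDO}
quantifies this convergence. It concerns the models satisfying Assumptions (A)
below for which there is a $k_\ast\geq0$ with
\begin{equation}\label{eq:crossing}
f(k)>k \ \text{ for } k<k_\ast
\qquad\text{and}\qquad
f(k)\leq k \ \text{ for } k\geq k_\ast,
\end{equation}
and it states that, for some constant $C$ and all $n\geq2$,
\begin{equation}\label{eq:old}
\dtv(W_n,W)\leq C\,\frac{\log(n)}{n}.
\end{equation}
The purpose of this note is to give a short proof of this theorem. The argument
does not use~\eqref{eq:crossing}, and it replaces the right-hand side
of~\eqref{eq:old} by $1/n$.

For linear models, bounds of the form~\eqref{eq:old} had been obtained by
Ford~\cite{Ford} through couplings (see the account in~\cite{BDO}), and by
Pek\"oz, R\"ollin and Ross~\cite[Thm.~6.1]{PRR} and Ross~\cite[Thm.~1.1]{Ross}
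through Stein's method for geometric and negative binomial laws. For general
$f$, the only earlier proof we know is that of~\cite{BDO}. It solves a Stein
equation by the generator method, computes the increments of the solution from
hitting times, and controls the resulting double sum by proving that an
auxiliary array is nonnegative, unimodal and small. A further coupling deals
with the initial graph.

An older approach works with the linear recursion for the expected degree
counts, often called the master equation, see~\cite{DMS,KRL}. For linear
models, induction on this recursion bounds the error in each point probability
by $C/n$, see~\cite[Ch.~8]{Hofstad}. As Ross~\cite{Ross} points out, such a
bound does not imply~\eqref{eq:old}, because it still has to be summed over all
degrees. For general $f$, Dereich and M\"orters~\cite[Sec.~3]{DM} combine the
recursion with a coupling to prove convergence, without stating a rate.

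We return to this older approach. The identities in
Section~\ref{sec:identities} are those of~\cite[Sec.~3]{DM}, and induction on
the master equation is a standard technique. What we add is the observation
that, once the first vertex is left out, the error has the same sign at every
degree, so that its sum over all degrees is known exactly. The first vertex
plays a related role in~\cite[Sec.~5]{PRR}, where Stein's method gives the
bound $1/n$ for \emph{uniform} attachment through a coupling that can fail only
when this vertex is sampled.

We write $\N_0=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$, and $\deg_n^-(j)$
stands for the indegree of vertex $j$ at time $n$. For $\N_0$-valued random
variables $X$ and $Y$,
\begin{equation}\label{eq:tv}
\dtv(X,Y):=\sup_{A\subset\N_0}\big|\p(X\in A)-\p(Y\in A)\big|.
\end{equation}

\subsection{Main results}

We work in the full generality of~\cite{BDO}.

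\medskip\noindent
{\bf Assumptions (A).} We are given $d_0\in\N_0$ and a function
$f:\N_0\to(0,\infty)$ with $f(k)\leq\max\{k+1-d_0,1\}$ for all $k$. The random
directed graph $\cG_n$ has vertex set $[n]$, and $\cG_1$ is a single vertex
with $d_0$ loops. The graph $\cG_{n+1}$ arises from $\cG_n$ by adding the
vertex $n+1$ and, for each $j\in[n]$, at most one edge from $n+1$ to $j$, where
\begin{equation}\label{eq:rule}
\p(n+1\text{ connects to }j\mid\cG_n)=\frac{f(\deg_n^-(j))}{n}.
\end{equation}

\medskip
The edges added in one step may depend on each other in any way, and $f$ need
not be monotone. Of the bound on $f$ we use only the consequence
$f(k)\leq k+1$.

\begin{example}[Independent edges]\label{ex:DM}
If $d_0=0$ and the edges of each step are conditionally independent given the
current graph, one obtains the model of~\cite{DM}. This construction is
possible for every positive $f$ with $f(k)\leq k+1$.
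\end{example}

\begin{example}[Dependent edges]
If $d_0=1$ and $f(k)=(k+1+\delta)/(2+\delta)$ with $\delta>-1$, one can let
every new vertex send exactly one edge, which gives a linear preferential
attachment tree. A spatial model is described in~\cite[Example~1.3]{BDO}.
\end{example}

Let $W_n$ be the indegree in $\cG_n$ of a vertex drawn uniformly from $[n]$,
independently of the graph. Its limit law, identified in~\cite[Thm.~1.1]{DM}
for the model of that paper, is
\begin{equation}\label{eq:mu}
\mu_k=\frac{1}{1+f(k)}\prod_{i=0}^{k-1}\frac{f(i)}{1+f(i)},
\qquad k\in\N_0.
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that Assumptions (A) hold, and let $W\sim\mu$. Then, for every
$n\geq1$,
\[
\dtv(W_n,W)\leq\frac1n.
\]
\end{theorem}

In particular,~\eqref{eq:old} holds with $C=1/\log 2$. The theorem also
contains~\cite[Thm.~1.5]{BDO}, which gives the rate $n^{-(1-\gamma)}$ when
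$k\leq f(k)\leq k+\gamma$ for some $\gamma\in(0,1)$ and all $k$. We do not
discuss the outdegree, which is treated in~\cite{BDO} by a separate argument.

\begin{remark}
As a bound valid for all $f$, Theorem~\ref{thm:main} cannot be improved to
$c/n$ with $c<1$, even under~\eqref{eq:crossing}. In Example~\ref{ex:DM}, fix
$k_\ast\geq1$ and take $f(k)=k+1$ for $k<k_\ast$ and $f(k)=k$ otherwise. Since
$W_n\leq n-1$, formula~\eqref{eq:tail} below gives, for $n\geq k_\ast$,
\[
\dtv(W_n,W)\geq\p(W\geq n)
=\prod_{i=0}^{k_\ast-1}\frac{i+1}{i+2}\prod_{i=k_\ast}^{n-1}\frac{i}{i+1}
=\frac{k_\ast}{k_\ast+1}\cdot\frac1n.
\]
\end{remark}

\begin{remark}\label{rem:loops}
The models in~\cite{BRST,PRR,Ross} allow a new vertex to attach to itself. They
do not satisfy (A), and the rate~\eqref{eq:old} is not recovered for them
in~\cite{BDO}, see Remark~1.8 there. For outdegree one, our induction applies
and gives the bound $2/n$, see Section~\ref{sec:loops}. This removes the
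logarithm from~\cite[Thm.~6.1]{PRR} and from the case $m=1$
of~\cite[Thm.~1.1]{Ross}.
\end{remark}

\subsection{Pointwise domination and overview of proof}

Consider the expected number of vertices of indegree $k$ other than vertex $1$,
\[
a_n(k):=\sum_{j=2}^{n}\p\big(\deg_n^-(j)=k\big).
\]
The arrays $a_n(k)$ and $n\mu_k$ solve the same recursion in $n$, and its
coefficients are nonnegative at every indegree that the counted vertices can
reach. Because vertex $1$ is omitted, $a_1$ vanishes. So $a_n$ starts below
$n\mu$ and stays below it. The omitted vertex is sampled with probability
$1/n$, and this is the only error.

\section{Proofs: domination for the indegree distribution}

Throughout, any term evaluated at the indegree $-1$ is understood to be zero.

\subsection{Deriving the two recursions}\label{sec:identities}

Put $t_k:=\prod_{i=0}^{k-1}f(i)/(1+f(i))$, so that $t_0=1$ and
$\mu_k=t_k-t_{k+1}$. As $f(i)\leq i+1$, we have $t_k\leq1/(k+1)\to0$. Hence
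$\mu$ is a probability distribution, with
\begin{equation}\label{eq:tail}
\p(W\geq k)=t_k.
\end{equation}
Directly from~\eqref{eq:mu},
\begin{equation}\label{eq:balance}
(1+f(k))\,\mu_k=f(k-1)\,\mu_{k-1}+\ind_{\{k=0\}},\qquad k\in\N_0.
\end{equation}

A vertex $j\leq n$ has indegree $k$ at time $n+1$ if it had indegree $k$ and
receives no edge, or had indegree $k-1$ and receives one. Vertex $n+1$ has
indegree $0$. Using~\eqref{eq:rule} and summing over $j=2,\ldots,n+1$, we get,
for $n\geq1$ and $k\in\N_0$,
\begin{equation}\label{eq:master}
a_{n+1}(k)=\Big(1-\frac{f(k)}{n}\Big)a_n(k)+\frac{f(k-1)}{n}\,a_n(k-1)
+\ind_{\{k=0\}}.
\end{equation}

\subsection{Bounding the expected degree counts}

\begin{lemma}\label{le:dom}
For all $n\geq1$ and $k\in\N_0$, we have $a_n(k)\leq n\mu_k$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from $a_1\equiv0$. Suppose that the claim
holds for $n$ and all $k$. At time $n+1$, a vertex $j\geq2$ has indegree at
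most $n+1-j\leq n-1$, so $a_{n+1}(k)=0$ for $k\geq n$. For $k\leq n-1$ we have
$f(k)\leq k+1\leq n$, so the coefficients in~\eqref{eq:master} are nonnegative.
The induction hypothesis and~\eqref{eq:balance} then give
\[
a_{n+1}(k)\leq(n-f(k))\,\mu_k+f(k-1)\,\mu_{k-1}+\ind_{\{k=0\}}
=(n+1)\,\mu_k.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
For every $A\subset\N_0$, Lemma~\ref{le:dom} yields
\[
\p(W_n\in A)
=\frac1n\,\p\big(\deg_n^-(1)\in A\big)+\frac1n\sum_{k\in A}a_n(k)
\leq\frac1n+\p(W\in A).
\]
The same inequality for the complement of $A$ reads
$\p(W_n\in A)\geq\p(W\in A)-1/n$. By~\eqref{eq:tv}, the theorem follows.
\end{proof}

\section{Rate of convergence for the model with loops}\label{sec:loops}

This section justifies Remark~\ref{rem:loops} and is not needed for
Theorem~\ref{thm:main}. Fix $\delta>-1$, and put
$f(k):=(k+1+\delta)/(2+\delta)$ and $\alpha:=f(0)\in(0,1)$. The model
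of~\cite{Ross} with $m=1$ starts from the empty graph at time $0$. For
$n\geq0$, vertex $n+1$ sends a single edge, which ends at $j\in[n+1]$ with
conditional probability
\[
\frac{f(\deg_n^-(j))}{n+\alpha},\qquad\text{where }\deg_n^-(n+1):=0.
\]
We claim that $\dtv(W_n,W)\leq(1+\alpha)/n$ for $n\geq1$, with $W\sim\mu$ as
in~\eqref{eq:mu}.

\begin{proof}
For $n\geq0$ let $b_n(k):=\sum_{j=2}^{n+1}\p(\deg_n^-(j)=k)$. As
in~\eqref{eq:master},
\[
b_{n+1}(k)=\Big(1-\frac{f(k)}{n+\alpha}\Big)b_n(k)
+\frac{f(k-1)}{n+\alpha}\,b_n(k-1)+\ind_{\{k=0\}}.
\]
We show by induction that $b_n(k)\leq(n+\alpha)\mu_k$ for all $k$, starting
from $b_0\equiv0$. For $k>n$ we have $b_{n+1}(k)=0$. For $k\leq n$ we have
$f(k)\leq k+\alpha\leq n+\alpha$, so the induction hypothesis
and~\eqref{eq:balance} give
\[
b_{n+1}(k)\leq(n+\alpha-f(k))\,\mu_k+(1+f(k))\,\mu_k=(n+1+\alpha)\,\mu_k.
\]
Consequently, for every $A\subset\N_0$,
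\[
n\,\p(W_n\in A)\leq1+\sum_{k\in A}b_n(k)\leq1+\alpha+n\,\p(W\in A).
\]
Applying this also to the complement of $A$ proves the claim.
\end{proof}

\begin{thebibliography}{BRST01}

\bibitem[BA99]{BA}
A.-L. Barab\'asi and R. Albert.
Emergence of scaling in random networks.
\emph{Science}, 286:509--512, 1999.

\bibitem[BDO18]{BDO}
C. Betken, H. D\"oring and M. Ortgiese.
Fluctuations in a general preferential attachment model via Stein's method.
arXiv:1805.01341, 2018.

\bibitem[BRST01]{BRST}
B. Bollob\'as, O. Riordan, J. Spencer and G. Tusn\'ady.
The degree sequence of a scale-free random graph process.
\emph{Random Structures Algorithms}, 18:279--290, 2001.

\bibitem[DM09]{DM}
S. Dereich and P. M\"orters.
Random networks with sublinear preferential attachment: degree evolutions.
\emph{Electron. J. Probab.}, 14:1222--1267, 2009. arXiv:0807.4904.

\bibitem[DMS00]{DMS}
S. N. Dorogovtsev, J. F. F. Mendes and A. N. Samukhin.
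Structure of growing networks with preferential linking.
\emph{Phys. Rev. Lett.}, 85:4633--4636, 2000.

\bibitem[For09]{Ford}
E. Ford.
\emph{Barab\'asi--Albert random graphs, scale-free distributions and bounds for
approximation through Stein's method}.
Doctoral thesis, University of Oxford, 2009.

\bibitem[Hof17]{Hofstad}
R. van der Hofstad.
\emph{Random Graphs and Complex Networks, Volume 1}.
Cambridge University Press, 2017.

\bibitem[KRL00]{KRL}
P. L. Krapivsky, S. Redner and F. Leyvraz.
Connectivity of growing random networks.
\emph{Phys. Rev. Lett.}, 85:4629--4632, 2000.

\bibitem[PRR13]{PRR}
E. A. Pek\"oz, A. R\"ollin and N. Ross.
Total variation error bounds for geometric approximation.
\emph{Bernoulli}, 19:610--632, 2013. arXiv:1005.2774.

\bibitem[Ros13]{Ross}
N. Ross.
Power laws in preferential attachment graphs and Stein's method for the
negative binomial distribution.
\emph{Adv. in Appl. Probab.}, 45:876--893, 2013. arXiv:1208.1558.

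\end{thebibliography}

\end{document}
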